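# Exact statistics of synchronization pulses in chaotic networks with adaptive couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that chaotic maps synchronize in pulses when their couplings decay over a time τ and grow with the local synchronization error. We derive the statistics of these pulses for the full nonlinear network. On any sufficiently well connected graph, every noise-free trajectory has a mean square error of at most $C/\tau$, and $C$ does not grow with the number of units. For generic skew tent maps with weak noise of amplitude $\tau^{-\kappa}$, $\kappa>1$, we then solve the limit of slow decay. The couplings relax to an explicit edge, which approaches the static synchronization threshold as $\kappa\to\infty$. Burst amplitudes follow a power law with exponent $1/\kappa$. Pulse durations obey a closed formula that is independent of the graph, the adaptation strength and the detection threshold.

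## I. Introduction

Adaptive couplings can bring a network to synchrony [1,2] or make it leave and regain synchrony repeatedly [3]. Winkler, Butsch and Kinzel [4] proposed a simple rule of the second kind for chaotic maps. Each link weakens exponentially and is reinforced by the squared difference of its two units. Their simulations showed pulses of synchronization with heavy-tailed statistics, and couplings close to the static critical value. They gave neither exponents nor a derivation, and we know of no later analytical treatment.

Much is known when the coupling is set by hand. Near the threshold one finds on-off intermittency, with a $-3/2$ law for the laminar lengths [5,6] and rigorous results for skew products [7]. On the stable side, noise causes bursts [8]. Their linear theory is a Kesten recursion [9], whose extremes cluster according to the maximum of a random walk [10]. The tail exponent of such a recursion is a function of the imposed coupling. Feedback towards an instability has been studied in low-dimensional control models [11,12], and mean square bounds are familiar for adaptive controllers with a decay term [13].

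In this paper we determine which state the network of Ref. [4] selects by itself. Every link adapts separately, and the folding of the map is retained. Theorem 1 applies to the original model with its original parameters. Theorem 2 gives the stationary laws for slow decay, in the presence of weak noise and for generic skewness.

## II. Model

Consider a connected undirected graph with $N$ units and degrees $k^i$. The state $x_t\in[0,1]^N$ and the symmetric couplings evolve as

$$x_{t+1}=(1-\xi)W_tf(x_t)+\xi\zeta_t,\qquad (W_ty)^i=y^i+\frac1{k^i}\sum_{j\sim i}\epsilon_t^{ij}(y^j-y^i),\tag{1}$$

$$\epsilon^{ij}_{t+1}=\min\left\{1,\left[\mu+\sigma(\Delta_t^{ij})^2\right]\epsilon_t^{ij}\right\},\qquad \Delta_t^{ij}=|x_t^i-x_t^j|.\tag{2}$$

Here $\mu=e^{-1/\tau}$, $\sigma>0$, and the initial couplings lie in $(0,1]$. The vectors $\zeta_t$ are independent and uniform in $[0,1]^N$. The case $\xi=0$ is the model of Ref. [4].

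The map acts on each unit, with $f(x)=x/\alpha$ for $x<\alpha$ and $f(x)=(1-x)/(1-\alpha)$ otherwise. We take $1/2<\alpha<1$. The Lipschitz constant is $K=1/(1-\alpha)$, and the Lyapunov exponent is $\lambda=-\alpha\ln\alpha-(1-\alpha)\ln(1-\alpha)$.

We use the scalar product with weights $k^i/\sum_jk^j$. Write $x=m\mathbf 1+\delta$, where $\delta=x^\perp$ is orthogonal to $\mathbf 1$. The diameter $d=\max_{i,j}|x^i-x^j|$ satisfies $|\delta|\le d\le C|\delta|$. The stochastic matrix $W$ is self-adjoint, and

$$\langle y,(1-W)y\rangle=\tfrac12\operatorname{av}\,\epsilon^{ij}(y^i-y^j)^2,\tag{3}$$

where av is the average over links.

Let $G$ be the matrix $W$ with all couplings equal to one, and let $g$ be its norm on $\mathbf 1^\perp$. Equation (3) gives $G\le W\le1$. Let $r$ be the largest eigenvalue of $W$ on $\mathbf 1^\perp$. The static synchronization threshold [14] is $r=e^{-\lambda}$. We assume throughout that

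$$Kg<1.\tag{4}$$

The complete graph has $g=1/(N-1)$, so for $\alpha=3/5$ it satisfies (4) whenever $N\ge4$.

A *pulse* at threshold $u$ is a maximal run of times with $d_t<u$, that is, with all pairs synchronized.

## III. Results

### A. A bound for every trajectory

**Theorem 1.** Let $f:[0,1]\to[0,1]$ be any map with Lipschitz constant $K$, and assume (4). For every initial condition and every noise sequence,

$$\limsup_{T\to\infty}\Big(\frac1T\sum_{t<T}|\delta_t|^2\Big)^{1/2}\le\frac{K\sqrt{(1+g)c_\sigma/(2\tau)}+\xi}{1-Kg},\tag{5}$$

where $c_\sigma=1+\max\{1,1/\ln(1+\sigma)\}$.

*Proof.* For one link, define the gain $h_t=\ln[\epsilon_{t+1}/(\mu\epsilon_t)]\ge0$. Its sum telescopes:

$$\sum_{t<T}h_t\le T/\tau-\ln\epsilon_0.$$

If $\epsilon_{t+2}<1$, concavity of the logarithm gives $h_{t+1}\ge\Delta_{t+1}^2\ln(1+\sigma)$. If $\epsilon_{t+2}=1$, then $1-\epsilon_t\le-\ln\epsilon_t\le h_t+h_{t+1}$. In both cases

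$$(1-\epsilon_t)\Delta_{t+1}^2\le h_t+(c_\sigma-1)h_{t+1}.$$

Put $D_t=W_t-G$, so that $0\le D_t\le1+g$. By (3), the upper time average of $\langle\delta_{t+1},D_t\delta_{t+1}\rangle$ is at most $c_\sigma/(2\tau)$.

Now write $\delta_{t+1}=(G+D_t)y+\xi\zeta_t^\perp$, where $y=(1-\xi)f(x_t)^\perp$ and $|y|\le K|\delta_t|$. The Cauchy–Schwarz inequality for the form $D_t$ gives

$$|\delta_{t+1}|^2\le Kg|\delta_t||\delta_{t+1}|+K|\delta_t|\sqrt{(1+g)\langle\delta_{t+1},D_t\delta_{t+1}\rangle}+\xi|\delta_{t+1}|.$$

Averaging over time and applying Cauchy–Schwarz again proves (5). ∎

For the parameters of Ref. [4] ($N=100$, $\alpha=3/5$, $\sigma=2$, $\xi=0$), the mean square difference of a pair is therefore below $14/\tau$. Conversely, $h_t\le\sigma\Delta_t^2/\mu$, so any link with $t^{-1}\ln\epsilon_t\to0$ has a mean square difference of at least $\mu/(\sigma\tau)$. At any fixed threshold, pulses of complete synchronization fill all but a fraction $O(1/\tau)$ of the time.

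### B. Stationary pulse statistics

We return to the skew tent map and set

$$\xi=\tau^{-\kappa},\qquad\kappa>1,\qquad q=1/\kappa.$$

A *stationary state* is any weak limit point of the time-averaged distributions of $(x_t,\epsilon_t)$. Such limits exist and are invariant, because the update is continuous on a compact space. We denote their probabilities by $P$. Theorem 1 gives

$$H(u):=P(d\ge u)\le C/(\tau u^2).\tag{6}$$

The rate of pulses lasting at least $t$ steps is

$$R_t(u)=P(d_0\ge u,\ d_1<u,\dots,d_t<u).$$

We need one genericity condition:

**(G)** α is not the ratio of the total degrees of two sets of units.

It excludes finitely many values for a given graph, and it holds for all irrational α.

The slope $a=f'(m)$ at a uniform point $m$ has modulus $1/\alpha$ with probability α, and $1/(1-\alpha)$ otherwise. Define

$$\rho(p)=(E|a|^p)^{-1/p}=\left[\alpha^{1-p}+(1-\alpha)^{1-p}\right]^{-1/p}.\tag{7}$$

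This function decreases strictly from $\rho(0^+)=e^{-\lambda}$ to $\rho(1)=1/2>g$.

Let $v_k$ be the total variation distance between the binomial laws $\mathrm{Bin}(k,\alpha)$ and $\mathrm{Bin}(k,\alpha^{1-q}\rho(q)^q)$. Define the numbers $c_t$ by

$$\sum_{t\ge0}c_tz^t=\exp\sum_{k\ge1}\frac{v_k}{k}z^k.\tag{8}$$

Call a threshold *admissible* if $u=\tau^{-\gamma+o(1)}$ with $0<\gamma<\kappa$.

**Theorem 2.** Fix the graph, α, σ and κ, and assume (4) and (G). As $\tau\to\infty$, the following holds for any stationary states and any admissible $u$.

**(a) Couplings.** For every $\nu>0$,

$$P(r>\rho(q)+\nu)\to0,\qquad\liminf P(r>\rho(q)-\nu)>0.$$

**(b) Burst amplitudes.**

$$H(u)=\tau^{-1+o(1)}u^{-1/\kappa}.$$

**(c) Pulse durations.** Suppose that $\ln[\rho(q)/\alpha]/\ln[\rho(q)/(1-\alpha)]$ is irrational, which excludes only countably many κ. Then for fixed $y$ and $t$,

$$\frac{H(ue^y)}{H(u)}\to e^{-qy},\qquad\frac{R_1(u)}{H(u)}\to c_1,\qquad\frac{R_t(u)}{R_1(u)}\to\frac{c_t}{c_1}.$$

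Thus $c_t/c_1$ is the limiting fraction of pulses that last at least $t$ steps. We shall also show that

$$\lim_{\kappa\to\infty}\frac{c_t}{c_1}=\binom{t-1}{\lfloor\alpha t\rfloor}\alpha^{\lfloor\alpha t\rfloor}(1-\alpha)^{t-1-\lfloor\alpha t\rfloor}\underset{t\to\infty}{\sim}\frac1{\sqrt{2\pi\alpha(1-\alpha)t}}.\tag{9}$$

This is the cumulative form of the $-3/2$ law, reached here without tuning the coupling.

### C. Dynamics between folds

Fix a small $\beta>0$, and put $d_*=\tau^{-\beta}$ and $n=\lceil B\ln\tau\rceil$. The constant $B$ is taken large enough for the finitely many exponents $p$ used in each argument. Constants $c,C$ may depend on all fixed parameters, but not on τ or the state. While $d_t<d_*$, the couplings change by $O(d_*^2)$ per step.

A time is a *fold* if the units are not all on the same branch of $f$. At all other times, Eq. (1) is exactly

$$m_{t+1}=(1-\xi)f(m_t)+\xi\langle\mathbf 1,\zeta_t\rangle,\qquad\delta_{t+1}=(1-\xi)a_tW_t\delta_t+\xi\zeta_t^\perp,\tag{10}$$

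with $a_t=f'(m_t)$.

The *free process* follows (10) and (2) regardless of folds. It agrees with the network up to and including the first fold. The *ideal process* follows the same equations for δ and ε, but its slopes $a_t$ are independent copies of $a$, independent also of the noise and the initial state.

We will twice condition on $\zeta_0^\perp$ and on all later noise. This makes $m_1$ uniform on an interval $I$ and fixes $\delta_1$ and $\epsilon_1$. The length of $I$ is $\xi(1-\max_i\zeta_0^i+\min_i\zeta_0^i)$, so

$$E|I|^{-1}=N/\xi.\tag{11}$$

**Lemma 1 (mixing).** Start the free process from any state. Up to an error $Cn\xi$ in total variation, it is an ideal process from time $n$ to time $2n$, and $m_{2n}$ is uniform and independent of the path of $(\delta,\epsilon)$.

*Proof.* Condition as above. A word $\omega=(a_1,\dots,a_{t-1})$ determines the path of $(\delta,\epsilon)$ up to time $t$. Given ω, the variable $m_t$ is uniform on an interval $J_\omega$. The word has probability $(1-\xi)^{1-t}w_\omega|J_\omega|/|I|$, where $w_\omega=\prod_s|a_s|^{-1}$. Summing over the words that occur, put

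$$Z_t=\sum w_\omega/|I|,\qquad U_t=\sum w_\omega(1-|J_\omega|)/|I|.$$

Then $Z_t\le1+U_t$.

Each of the two gaps between $J_\omega$ and the ends of $[0,1]$ descends from an endpoint of $I$ or from an earlier cut at α. A cut creates two gaps of length at most ξ. One step turns a gap of length $y$ into a gap of length at most $|a|y+\xi$. Hence, $j$ steps after the cut, the length times the factors $|a|^{-1}$ collected since the cut is at most $\min(C\xi,\alpha^j)$. Therefore

$$U_t\le\frac{2\alpha^{t-1}}{|I|}+2\sum_{s<t}Z_s\min(C\xi,\alpha^{t-s}).$$

We have $\sum_j\min(C\xi,\alpha^j)=O(n\xi)$ and $\sum_j\alpha^{-j/2}\min(C\xi,\alpha^j)=O(\sqrt\xi)$. Induction gives $U_t\le3\alpha^{t/2}/|I|+Cn\xi$. By (11), $E(1-|J_\omega|)\le Cn\xi$ at time $n$. This bounds the distance of $m_n$ from an independent uniform variable.

For uniform $m$, the point $f(m)$ is uniform and independent of $f'(m)$. The noise changes its law by ξ in total variation. Each further step therefore adds an error of at most ξ. ∎

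**Lemma 2 (short chains of folds).** There is a constant ℓ such that, from any state of the network, the following event has probability at most $\tau^{-2}$: time 1 is the first of ℓ successive folds, with gaps of at most $2n$, and $d_t<d_*$ from the first fold to the last.

*Proof.* After a fold, all units lie within $Cd_*$ of 1, and one step later within $Cd_*$ of 0. They then stay on the left branch for at least $c\ln\tau$ steps. Thus each fold forces a fold-free word of weight $\prod|a|^{-1}\le Cd_*$.

Condition as above. Classify the points of $I$ that realize the event by the branches visited by all units up to the last fold. Let $e_t=x_t-x_t'$ for two points of one class. Equation (2) gives $\|W_t-W_t'\|\le Cnd_*\max_{s\le t}|e_s|$, and $W_t-W_t'$ annihilates constants. Hence

$$e_{t+1}=(1-\xi)W_tF_te_t+O(nd_*^2)\max_{s\le t}|e_s|,\qquad F_t=\operatorname{diag}f'(x_t^i).\tag{12}$$

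By the pigeonhole principle, there are $\theta<\theta'$ between $(\ln\tau)^{-1/2}$ and $(\ln\tau)^{-1/4}$, with $\theta/\theta'\to0$, such that no coupling $\epsilon_1^{ij}$ lies between them. Delete the links weaker than $\theta'$ from $W_1$ to obtain $W^0$. Call the connected components of the remaining graph *clusters*, and let Π project onto the vectors that are constant on each cluster. Equation (3) gives

$$W_t=W^0+O(\theta),\qquad W^0\Pi=\Pi,\qquad\|W^0(1-\Pi)\|\le1-c\theta'.$$

We follow $|\Pi e_t|$ and the ratio $\chi_t=|(1-\Pi)e_t|/|\Pi e_t|$, which starts at zero. There are two kinds of steps.

*At a fold.* If a fraction $w$ of the weight of a cluster lies on the left branch, its mean slope is $(w-\alpha)/[\alpha(1-\alpha)]$. By (G), this is bounded away from zero. So if $\chi_t=o(1)$, then $|\Pi e_{t+1}|\ge c|\Pi e_t|$ and $\chi_{t+1}\le C$.

*Between folds.* Here

$$|\Pi e_{t+1}|\ge(1-C\theta)|a_t||\Pi e_t|,\qquad\chi_{t+1}\le(1-c\theta')\chi_t+C\theta.$$

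Since $\theta'\ln\tau\to\infty$, the forced word restores $\chi=o(1)$ before the next fold.

These estimates hold by induction. They imply $\max_{s\le t}|e_s|\le C^\ell|e_t|$, so the last term of (12) is absorbed in the $O(\theta)$ error.

Finally, $|e_t|\le1$ and $(1-C\theta)^{2\ell n}=\tau^{o(1)}$. Each class therefore has diameter at most $\tau^{o(1)}\prod|a_t|^{-1}$, with the product taken over the times between folds. Now sum over classes. Each fold allows at most $2^N$ branch patterns and $2n$ gap lengths, and the weights of the unforced symbols sum to one. By (11), the probability is at most $\tau^{o(1)}d_*^{\ell-1}/\xi$. Choose $\ell>1+(\kappa+3)/\beta$. ∎

**Lemma 3 (excursions).** The ideal process with $d_0\le1$ has the following properties.

(i) If $0<p<p'\le1$ and $r_0\le\rho(p')+o(1)$, then

$$E[d_n^p;\ d_t<d_*\text{ for all }t<n]\le C\xi^p.$$

(ii) If $0<p\le1$, $r_0\ge\rho(p)$ and $\xi\le u\le d_*$, then

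$$P\Big(\max_{t\le n}d_t\ge u\Big)\ge c(\xi/u)^p.$$

*Proof.* (i) While $d_t<d_*$, the norm of $W_t$ on $\mathbf 1^\perp$ is at most $\rho(p')+o(1)$. Each step multiplies the restricted moment of $|\delta|^p$ by at most a fixed factor below one, and adds at most $\xi^p$. For large $B$, the initial term has decayed below $\xi^p$ by time $n$.

(ii) Consider the walk $S_t=\sum_{s=1}^t\ln(\rho(p)|a_s|)$ and a large constant $b$. Let $\mathcal E$ be the event that it reaches $\ln(bu/\xi)$ at a first time $t_*<n$, without previously falling more than $\ln(1/d_*)$ below its running maximum.

Under the measure tilted by the martingale $e^{pS_t}$, the walk has positive drift and $e^{-pS_t}$ is a martingale. Such a fall therefore has tilted probability at most $nd_*^p$, and $\mathcal E$ has tilted probability tending to one. Undoing the tilt gives $P(\mathcal E)\ge c(\xi/u)^p$.

Fix slopes in $\mathcal E$ and all noise after time 0. Draw $\zeta_0$ twice independently, and suppose that both copies stay below $u$ up to time $n$. As in (12), their difference obeys

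$$e_{t+1}=a_t\Big[W_0e_t+O(nd_*^2)\max_{s\le t}|e_s|\Big],\qquad e_1=\xi(\zeta_0-\zeta_0')^\perp.$$

Put $\Lambda_t=\prod_{s=1}^{t-1}r_0a_s$. On $\mathcal E$ we have $|\Lambda_s|\le|\Lambda_t|/d_*$ for $s\le t\le t_*+1$. Since $W_0$ has norm $r_0$ on $\mathbf 1^\perp$, iteration yields

$$e_t/\Lambda_t=(W_0/r_0)^{t-1}e_1+O(n^2d_*\xi).$$

With probability at least $3/4$, the component of $e_1$ along a leading eigenvector exceeds $c_0\xi$ in modulus, where $c_0>0$ depends only on the graph. In that case $|e_{t_*+1}|\ge c_0bu/2>2u$, a contradiction. So both copies stay below $u$ with probability at most $1/4$, and a single copy does so with probability at most $1/2$. ∎

### D. Couplings and burst amplitudes

Call a time *exceptional* if it is a fold or if $d_t\ge d_*$. Let φ be its stationary probability. We first derive an inequality for φ that closes on itself.

Start the free process at time $-n$ and apply Lemma 1. This gives the following decoupling property.

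**(D)** Up to an error $Cn(\phi+\xi)$, the stationary network on $[0,n]$ is an ideal process started from the stationary law of $(\delta,\epsilon)$.

Combining (D) with Lemma 3(ii), we find for $\xi\le u\le d_*$ that

$$c\,P(r\ge\rho(p))\,(\xi/u)^p\le(n+1)H(u)+Cn(\phi+\xi).\tag{13}$$

Since $H(d_*)\le\phi$, the choice $u=d_*$ gives

$$P(r\ge\rho(p))\le Cn(\phi+\xi)(d_*/\xi)^p.\tag{14}$$

For bounds in the other direction, let $Q$ be the event that no time in $[-2n,0)$ is exceptional. Let $\mathcal A\subset\{r_{-2n}\le\rho(p')\}$ depend only on the state at time $-2n$. For $0<p<p'\le1$, Lemmas 1 and 3(i) give

$$E[d_0^p;\mathcal A\cap Q]\le CP(\mathcal A)\,\xi^p,\tag{15}$$

$$P(\mathcal A\cap Q,\ \text{fold at }0,\ d_0<d_*)\le CP(\mathcal A)\,d_*^{1-p}\xi^p.\tag{16}$$

For (16), note that a fold requires $|m_0-\alpha|\le d_0$, which has probability at most $2d_0$ for uniform $m_0$. The error $Cn\xi$ is absorbed because $p<1$. For $p=0$, both bounds hold without any restriction on $r$.

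Choose $\eta=1/J$ with integer $J$, such that $4\kappa\eta\le\beta$ and $\kappa(1-\eta)\ge1$. Divide the values of $r_{-2n}$ into bins:

- bin 0 is $r\ge\rho(\eta)$;
- bin $j$ is $\rho((j+1)\eta)\le r<\rho(j\eta)$, for $0<j<J$;
- bin $J$ is $r<\rho(1)$.

In bin $j$, use (16) with $p=\max(j-1,0)\eta$. For $j<J$, bound the probability of the bin by (14) with $p=(j+1)\eta$. The powers of $d_*/\xi$ cancel up to a factor of at most $\xi^{-2\eta}$. Thus the probability $\phi_1$ of the event "$Q$, a fold at 0 and $d_0<d_*$" obeys

$$\phi_1\le Cn(\phi+\xi)\tau^{-\beta/2}+C/\tau.$$

Now trace backwards from an exceptional time. Within $2\ell n$ steps one meets a time with $d\ge d_*$, a fold of the type just counted, or the start of a chain as in Lemma 2. By (6),

$$\phi\le Cn\left[H(d_*)+\phi_1+\tau^{-2}\right]\le Cn\tau^{-1+2\beta}+Cn^2\tau^{-\beta/2}\phi.$$

For large τ, it follows that

$$\phi\le\tau^{-1+3\beta},\qquad P(r\ge\rho(p))\le\tau^{\kappa p-1+4\beta}.\tag{17}$$

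*Proof of Theorem 2(a).* For $p<q$ and small β, the last bound tends to zero. This proves the first claim.

For the second, fix $q<p<p'<p''\le1$ and choose β with $(\kappa-\beta)p>1$. Let $T=\lceil L\tau\rceil$, where $2e^{-L}<1-e^{-\lambda}$. Let $\mathcal B$ be the event that $r_t\le\rho(p')$ throughout $[0,T]$.

By (17), an exceptional time in $[0,2n)$ has vanishing probability. By (15) and (16), each later time is the first exceptional one, with $\mathcal B$ occurring, with probability $o(1/\tau)$. So, outside an event of vanishing probability, $\mathcal B$ implies that no time is exceptional. In that case (15) bounds the expected value of $\sum_{t<T}d_t^2$ by $2nd_*^2+CT\xi^p=o(1)$.

All couplings at time $T$ are then at most $e^{-L}(1+o(1))$. But $1-r\le2\max\epsilon^{ij}$, so $r_T>e^{-\lambda}>\rho(p')$. This contradicts $\mathcal B$, and hence $P(\mathcal B)\to0$.

Equations (2) and (3) imply $1-r_{t+1}\ge\mu(1-r_t)$. A time with $r_t>\rho(p')$ is therefore preceded by $c\tau$ steps with $r\ge\rho(p'')$. Stationarity gives

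$$\liminf P(r\ge\rho(p''))\ge\frac{c}{L+c}>0.$$

Since $p''>q$ was arbitrary, the claim follows. ∎

*Proof of Theorem 2(b).* Let $u=\tau^{-\gamma}$ with $0\le\gamma\le\kappa$. The complement of $Q$ contributes at most $2n\phi$ to $H(u)$. By (15), (17) and Markov's inequality, bin $j$ contributes at most

$$\tau^{\min(0,\,\kappa p-1)-(\kappa-\gamma)p+O(\beta)},\qquad p=j\eta.\tag{18}$$

The exponent is maximal at $p=q$, where it equals $-1+\gamma q+O(\beta)$. As β is arbitrary,

$$H(v)\le\tau^{-1+o(1)}v^{-q}\quad\text{uniformly in }v>0.\tag{19}$$

For $v<\xi$ and $v>1$ this bound is trivial.

For the lower bound, take $p$ slightly larger than $q$ and $\beta\ll\gamma q$ in (13). By (a), the left side is at least $c(\xi/u)^p$. By (17), this dominates the error term. Letting $p\downarrow q$ completes the proof. ∎

### E. Pulse durations

Write $\rho=\rho(q)$, and call an event *negligible* if its probability is $o(H(u))$. For small β, the error in (D) and the complement of $Q$ are negligible.

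**Lemma 4 (alignment).** For admissible $u$ and fixed $L,\nu>0$, the event

$$d_0\ge u/L,\qquad|(W_0-\rho)\delta_0|>\nu|\delta_0|$$

is negligible.

*Proof.* We may assume that ν is small. By (18), the contribution from $r_{-2n}>\rho+\nu/4$ is negligible for small β.

Let $s=\lfloor c\ln\tau\rfloor$ with $K^s\le\tau^{\beta/2}$. Let $\Pi'$ project onto the eigenvalues of $W_{-s}$ below $\rho-\nu/4$. On $Q$, iterating (10) gives

$$|\Pi'\delta_0|\le Y|\delta_{-s}|+o(u),\qquad Y=(\rho-\nu/4)^s\prod_{t=-s}^{-1}|a_t|+\tau^{-\beta}.$$

The term $\tau^{-\beta}$ covers the change of $W_t$. The noise contributes at most $sK^s\xi=o(u)$.

By (D), we may take $Y$ independent of $\delta_{-s}$. Equation (7) gives $EY^q\le\tau^{-c}$. Hence (19) implies, for any fixed $c'>0$,

$$P(Y|\delta_{-s}|\ge c'u)\le\tau^{-1+o(1)}u^{-q}EY^q=o(H(u)).$$

Outside a negligible event, $d_0\ge u/L$ therefore implies $|\Pi'\delta_0|\le\nu|\delta_0|/8$. The remaining eigenvalues lie within $\nu/4+o(1)$ of ρ, and $W_0-W_{-s}=o(1)$. ∎

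*Proof of Theorem 2(c).* Let $S_t$ be the random walk with steps $X=\ln(\rho|a|)$, and put $M_t=\max_{0\le s\le t}S_s$.

Fix $t$. Since $d_{s+1}\le Kd_s+\xi$, a state with $d_0<u/(2K^t)$ cannot reach $u$ within $t$ steps. For larger $d_0$, property (D) and Lemma 4 give $d_s=d_0e^{S_s}(1+O(\nu))$ for $s\le t$, outside a negligible event. The walk is independent of $d_0$. So for every $\nu>0$, up to errors $o(H(u))$,

$$EH(ue^{-M_t+\nu})\le P\Big(\max_{0\le s\le t}d_s\ge u\Big)\le EH(ue^{-M_t-\nu}).\tag{20}$$

Stationarity gives $H(u)=P(d_1\ge u)$. With the same errors, this yields

$$EH(ue^{-X+\nu})\le H(u)\le EH(ue^{-X-\nu}).\tag{21}$$

*The tail is a pure power.* The step $X$ has a positive value, so the left inequality in (21) implies $H(ue^{-c})\le CH(u)$ for all admissible $u$. The monotone functions $y\mapsto H(ue^y)/H(u)$ are thus locally bounded above and below. By Helly's theorem and (21), they have subsequential limits, and each limit $h$ satisfies $h(y)=Eh(y-X)$ almost everywhere.

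We use Deny's theorem [15]. If the values of $X$ generate a dense subgroup of $\mathbb R$, every nonnegative locally integrable solution of this equation is, almost everywhere, a positive mixture of the functions $e^{-py}$ with $Ee^{pX}=1$. Our irrationality assumption gives density, and the roots are $p=0$ and $p=q$. Monotonicity and $h(0)=1$ then imply

$$h(y)=b+(1-b)e^{-qy},\qquad0\le b\le1.$$

The ratio $h(y+1)/h(y)$ equals $e^{-q}$ if $b=0$. It equals 1 if $b=1$, and otherwise it increases strictly to 1.

Suppose $b>0$ along a subsequence. Then $H(ue^{i+1})/H(ue^i)>e^{-q/2}$ for some fixed integer $i$ and all large τ. Increase $i$ to the last value before this inequality first fails. Part (b) forces $i=o(\ln\tau)$, so the threshold $ue^i$ is admissible. A limit function at this threshold has ratio at least $e^{-q/2}$ at $y=0$, and at most $e^{-q/2}$ at $y=1$. None of the three cases allows this. Hence $h(y)=e^{-qy}$.

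*The duration law.* By stationarity,

$$R_t(u)=P\Big(\max_{0\le s\le t}d_s\ge u\Big)-P\Big(\max_{0\le s\le t-1}d_s\ge u\Big).$$

Equation (20) now gives

$$R_t(u)/H(u)\to Ee^{qM_t}-Ee^{qM_{t-1}}.$$

Spitzer's identity [16] states that, for small $|z|$,

$$\sum_{t\ge0}z^tEe^{qM_t}=\exp\sum_{k\ge1}\frac{z^k}kEe^{q\max(S_k,0)}.$$

The quantity $e^{qS_k}$ is the likelihood ratio of the two binomial laws that define $v_k$. Therefore $Ee^{q\max(S_k,0)}=1+v_k$. Multiplying the identity by $1-z$ shows that the limit of $R_t/H$ is $c_t$, as defined in (8). ∎

*Derivation of (9).* As $q\to0$, the walk tends to $S_t^0=(\alpha t-B_t)\ln[\alpha/(1-\alpha)]$, where $B_t\sim\mathrm{Bin}(t,\alpha)$. Thus $v_k/q\to E(S_k^0)_+$, and (8) gives $c_t/q\to E(S_t^0)_+/t$. De Moivre's formula for the mean absolute deviation [17] reads

$$E(\alpha t-B_t)_+=t\alpha(1-\alpha)\,P(B_{t-1}=\lfloor\alpha t\rfloor).$$

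Dividing by the case $t=1$ and applying Stirling's formula proves (9).

For finite κ, the numbers $1-v_k$ decay exponentially. Equation (8) then gives

$$\lim_{t\to\infty}c_t=\exp\Big[-\sum_{k\ge1}\frac{1-v_k}{k}\Big]>0.$$

So a positive fraction of the pulses have durations that diverge with τ. The mean spacing of pulses is $1/R_1(u)=\tau^{1+o(1)}u^{1/\kappa}$.

## IV. Discussion

The results can be read as a balance of two rates. At $r=\rho(p)$, noise grows into a macroscopic burst at a rate of about $\xi^p$. The decay of the couplings calls for such bursts at a rate of about $1/\tau$. The network therefore selects $p=\ln\tau/\ln(1/\xi)$. This one number fixes the edge of the coupling distribution, the amplitude exponent and the duration law.

The selected edge lies on the stable side of the static threshold and reaches it only as $\kappa\to\infty$. The shift is small. Perturbations of size $10^{-16}$ with $\tau=10^4$ correspond to $\kappa=4$. For α near $3/5$ this gives $1-\rho(q)\approx0.492$, compared with $1-e^{-\lambda}\approx0.490$. This is consistent with the near-critical couplings seen in Ref. [4]. Both theorems apply to complete graphs and to lattices with long-range links whenever (4) holds.

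Theorem 2 has three limitations.

1. It requires weak noise. For the strictly deterministic model we have proved only Theorem 1.
2. Condition (G) excludes the exact value $\alpha=3/5$ on complete graphs with $N\ge5$, although it admits arbitrarily close values. If the couplings are also kept above a small fixed floor, the only cluster in Lemma 2 is the whole network, and the other proofs carry over. Then $\alpha=3/5$ is covered whenever $N$ is not divisible by five.
3. The limit $\tau\to\infty$ is taken at fixed $N$. The simulations of Ref. [4], where complete synchronization is still the exception, have not reached this regime.

The distribution of partially synchronized clusters and the joint limit of large $N$ and large τ remain open.

## References

[1] C. Zhou and J. Kurths, Phys. Rev. Lett. **96**, 164102 (2006).

[2] R. Berner, T. Gross, C. Kuehn, J. Kurths, and S. Yanchuk, Phys. Rep. **1031**, 1 (2023).

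[3] M. Thiele, R. Berner, P. A. Tass, E. Schöll, and S. Yanchuk, Chaos **33**, 023123 (2023).

[4] M. Winkler, S. Butsch, and W. Kinzel, *Pulsed chaos synchronization in networks with adaptive couplings*, arXiv:1302.4273.

[5] A. S. Pikovsky and P. Grassberger, J. Phys. A **24**, 4587 (1991).

[6] J. F. Heagy, N. Platt, and S. M. Hammel, Phys. Rev. E **49**, 1140 (1994).

[7] A. J. Homburg and V. Rabodonandrianandraina, *On-off intermittency and chaotic walks*, arXiv:1803.02091.

[8] S. C. Venkataramani, B. R. Hunt, E. Ott, D. J. Gauthier, and J. C. Bienfang, Phys. Rev. Lett. **77**, 5361 (1996).

[9] H. Kesten, Acta Math. **131**, 207 (1973).

[10] L. de Haan, S. I. Resnick, H. Rootzén, and C. G. de Vries, Stoch. Proc. Appl. **32**, 213 (1989).

[11] L. Moreau and E. Sontag, Phys. Rev. E **68**, 020901(R) (2003).

[12] F. Patzelt and K. Pawelzik, Phys. Rev. Lett. **107**, 238103 (2011).

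[13] P. A. Ioannou and P. V. Kokotovic, Automatica **20**, 583 (1984).

[14] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[15] J. Deny, *Sur l'équation de convolution* $\mu=\mu*\sigma$, Séminaire Brelot–Choquet–Deny **4**, exp. 5 (1959–60).

[16] F. Spitzer, Trans. Am. Math. Soc. **82**, 323 (1956).

[17] P. Diaconis and S. Zabell, Stat. Sci. **6**, 284 (1991).
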